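\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\let\eps\varepsilon

\title{The minimum degree threshold for clique factors in balanced multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $r\ge3$ and every $k\ge5r^{3/2}$ we determine asymptotically the
minimum degree which forces a $K_r$-factor in a balanced $k$-partite graph on
$n$ vertices. It is $\bigl(1-\frac1k-\frac{t}{r(t+1)}+o(1)\bigr)n$, where
$t=\lfloor k/r\rfloor$. The proof combines an exchange argument for fractional
tilings with Haxell's theorem on independent transversals.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{$K_r$-factor} of a graph is a family of vertex-disjoint copies of $K_r$
which covers every vertex. By the Hajnal--Szemer\'edi Theorem~\cite{HS}, an
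$n$-vertex graph $G$ with $r\mid n$ and $\delta(G)\ge(1-1/r)n$ has a
$K_r$-factor. An independent set of size $n/r+1$ shows that this bound cannot be
lowered.

A smaller degree may suffice if $G$ is known to be \emph{balanced $k$-partite},
that is, if its vertex set is split into $k$ independent \emph{parts} of equal
size. For $r=2$ the answer follows from a theorem of Chen, Faudree, Gould,
Jacobson and Lesniak~\cite{CFGJL}.

\begin{theorem}[Chen et al., 1995]\label{thm:chen}
Let $G$ be a balanced $k$-partite graph on $n\ge3$ vertices. If
\[
\delta(G)>\left(\frac12-\frac1k+\frac1{2(\lfloor k/2\rfloor+1)}\right)n,
\]
then $G$ is Hamiltonian. In particular, $G$ has a perfect matching if $n$ is even.
\end{theorem}

For larger cliques, most work assumes that every vertex has many neighbours in
\emph{each} of the other parts; see Lo and Markstr\"om~\cite{LM} and Keevash and
Mycroft~\cite{KM1}. For the ordinary minimum degree, the threshold is known when
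$k=r$. It is $(1-\frac3{2r}+o(1))n$, as shown by Johansson, Johansson and
Markstr\"om~\cite{JJM} for $r=3$ and by Lo and Sanhueza-Matamala~\cite{LS} for
all $r$. DeBiasio, Martin and Molla~\cite{DMM} raised the problem of finding
asymptotically sharp minimum degree conditions for $K_r$-factors in general
$k$-partite graphs with $k\ge r$. The corresponding question for a single clique
goes back to Bollob\'as, Erd\H os and Szemer\'edi. Lo, Treglown and
Zhao~\cite{LTZ} answered it, up to an additive constant, for balanced graphs in a
range which includes all $k\ge3r^2$.

We solve the factor problem for balanced graphs whenever $k\ge5r^{3/2}$. For
$k\ge r\ge2$ put
\[
t:=\left\lfloor\frac kr\right\rfloor
\qquad\text{and}\qquad
\tau_r(k):=1-\frac1k-\frac{t}{r(t+1)}\;.
\]
Since $k<r(t+1)$, we always have $\tau_r(k)<1-1/r$.

\begin{theorem}\label{thm:main}
Let $r\ge3$ and $k$ satisfy $t(t+1)\ge24(r-1)$; this holds for all
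$k\ge5r^{3/2}$. For every $\gamma>0$ there is an $n_0$ with the following
property. If $G$ is a balanced $k$-partite graph on $n\ge n_0$ vertices,
$r\mid n$, and $\delta(G)\ge(\tau_r(k)+\gamma)n$, then $G$ has a $K_r$-factor.
\end{theorem}

The constant $\tau_r(k)$ is best possible. Take the complete balanced
$k$-partite graph, choose $\lfloor n/(r(t+1))\rfloor+1$ vertices in each of
$t+1$ parts, and delete all edges between the chosen vertices. The resulting
graph has minimum degree at least $\tau_r(k)n-t$. It has an independent set of
size greater than $n/r$, and hence no $K_r$-factor.

This construction works for all $k\ge r$, and $\tau_r(k)$ agrees both with
Theorem~\ref{thm:chen} and with the threshold for $k=r$. We conjecture that
Theorem~\ref{thm:main} holds for all $k\ge r$. Our proof does not reach that far.
For each $r$ it leaves finitely many values of $k$ undecided; for triangles these
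are $4\le k\le20$. The reason is that a vertex may have about
$n/(rt(t+1))$ more non-neighbours than the Hajnal--Szemer\'edi Theorem permits,
and we need this excess, summed over a clique, to be a small fraction of $n/r$.

The main step is a Hall-type criterion for fractional $K_r$-factors,
Lemma~\ref{lem:main}, which does not assume that the graph is multipartite. We
follow Martin and Skokan~\cite{MS} in using linear programming duality in the
reduced graph and then subdividing the clusters; subdivision was used earlier by
Koml\'os~\cite{Kom}. Our exchange argument is a weighted relative of the count
behind Fajtlowicz's bound on the independence number~\cite{Faj}. Divisibility is
handled from the lattice point of view of Keevash and Mycroft~\cite{KM2}.

\medskip

Two vertices \emph{conflict} if they are equal or non-adjacent. We write $M(v)$
for the set of vertices which conflict with $v$. A vertex is \emph{attached} to a
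set $B$ if it conflicts with every vertex of $B$. A \emph{fractional
$K_r$-factor} assigns non-negative weights to the copies of $K_r$ so that the
total weight at each vertex is~$1$. For a function $f$ on vertices we put
$f(A):=\sum_{v\in A}f(v)$, and $\mathbf 1_A$ is the indicator function of $A$.

\section{Tools for the proof}

A pair $(X,Y)$ of disjoint vertex sets has \emph{density} $e(X,Y)/(|X||Y|)$. It
is \emph{$\beta$-regular} if this density changes by less than $\beta$ on passing
to any $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\beta|X|$ and
$|Y'|\ge\beta|Y|$. It is \emph{$(\beta,d)$-superregular} if, in addition, each
vertex is adjacent to at least a $d$-fraction of the opposite set. We use the
degree form of the Regularity Lemma for balanced multipartite graphs
(see~\cite{KS,MS}).

\begin{lemma}\label{lem:reg}
For all $k$ and $\beta>0$ there is an $\ell_0$ such that the following holds for
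every $d\in(0,1)$ and every sufficiently large balanced $k$-partite graph $G$ on
$n$ vertices. For some $\ell\le\ell_0$, each part contains $\ell$ disjoint
\emph{clusters}, all $k\ell$ clusters have the same size, and at most $\beta n$
vertices lie in no cluster. Moreover, $G$ has a spanning subgraph $G'$ with
$\deg_{G'}(v)\ge\deg_G(v)-(d+\beta)n$ for all $v$, in which each pair of clusters
is $\beta$-regular and has density $0$ or at least $d$.
\end{lemma}

The \emph{reduced graph} has the clusters as vertices and the pairs of positive
density in $G'$ as edges. It is balanced $k$-partite. Next comes the random
slicing lemma (see~\cite{MS}). Note that $\beta$ does not depend on $D$.

\begin{lemma}\label{lem:slice}
For each $\beta'>0$ there is a $\beta>0$ such that the following holds for every
fixed $D$. Let $(X,Y)$ be a $\beta$-regular pair of density $d$ with $|X|=|Y|=m$
and $D\mid m$. Split $X$ and $Y$ independently and uniformly at random into $D$
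equal pieces. With probability tending to $1$ as $m\to\infty$, each piece of $X$
forms with each piece of $Y$ a $\beta'$-regular pair of density at least
$d-\beta'$.
\end{lemma}

The two statements below are special cases of the Key Lemma of~\cite{KS} and of
the Blow-up Lemma~\cite{KSS}, respectively.

\begin{lemma}\label{lem:blow}
For all $r$ and $d>0$ there is a $\beta>0$ such that the following holds for
large $p$. Let $X_1,\dots,X_r$ be disjoint sets of size $p$, any two of which form
a $\beta$-regular pair of density at least $d$.
\begin{enumerate}
\item[(a)] For any $X_i'\subseteq X_i$ with $|X_i'|\ge dp$ there is a $K_r$ with
one vertex in each $X_i'$.
\item[(b)] If all the pairs are $(\beta,d)$-superregular, then
$X_1\cup\dots\cup X_r$ has a $K_r$-factor.
\end{enumerate}
\end{lemma}

Our last tool is the following theorem, together with a consequence of it.

\begin{theorem}[Haxell~\cite{Hax}]\label{thm:hax}
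Let the vertices of a graph of maximum degree at most $\Delta$ be partitioned into
non-empty sets of size at least $2\Delta$. Then some independent set contains one
vertex from each of these sets.
\end{theorem}

\begin{lemma}\label{lem:cores}
Let $\Delta>0$, and let $R$ be a graph with $|M(v)|\le8\Delta$ for all $v$. Let
$B_1,\dots,B_j$ be disjoint independent sets of size at least $7\Delta$. Then no
vertex is attached to two of these sets, and the following hold.
\begin{enumerate}
\item[(a)] If $x$ is attached to no $B_i$, then the neighbourhood of $x$ contains a
clique with one vertex in each $B_l$.
\item[(b)] If $J$ is a set of at most three vertices attached to $B_i$, then the
common neighbourhood of $J$ contains a clique with one vertex in each $B_l$,
$l\ne i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex attached to $B_i$ conflicts with at most $\Delta$ vertices outside $B_i$.
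This gives the first assertion, and it applies in particular to the vertices of
$B_i$. So, by Theorem~\ref{thm:hax} applied to the non-edges between different
sets, any subsets $B_l'\subseteq B_l$ of size at least $2\Delta$ have
representatives which form a clique.

In (b), the common neighbourhood of $J$ contains at least $4\Delta$ vertices of
each $B_l$, $l\neq i$. In (a), choose $i$ maximising $|M(x)\cap B_i|$, and choose a
neighbour $y\in B_i$ of $x$. For $l\ne i$ we have $|M(x)\cap B_l|\le4\Delta$. Hence
$x$ and $y$ have at least $7\Delta-4\Delta-\Delta=2\Delta$ common neighbours in
$B_l$.
\end{proof}

\section{The proof}

We begin with the criterion for fractional factors. Three further lemmas adapt it
to reduced graphs, and Theorem~\ref{thm:main} is derived at the end.

\begin{lemma}\label{lem:main}
Let $r\ge3$ and $0\le\eps\le\frac1{24(r-1)}$. Let $R$ be a graph on $N$ vertices,
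and put $q:=N/r$. Suppose that
\begin{enumerate}
\item[(i)] $|M(v)|\le(1+\eps)q$ for every vertex $v$, and
\item[(ii)] $|U|+|Y|\le2q$ whenever $\emptyset\ne U\subseteq Y\subseteq V(R)$ and
no vertex of $U$ has a neighbour in~$Y$.
\end{enumerate}
Then $R$ has a fractional $K_r$-factor.
\end{lemma}

\begin{proof}
Let $\chi$ be the minimum of $\sum_Ky_K$ over all non-negative weights $y_K$ on the
cliques with at most $r$ vertices such that $\sum_{K\ni v}y_K\ge1$ for every $v$.
Summing the constraints gives $\chi\ge q$, and if $\chi=q$, then an optimal
solution is a fractional $K_r$-factor. So suppose that $\chi>q$.

Define a measure by $\mu(A):=|A|/\chi$. Put $e:=(1+\eps)/8$ and $\eta:=1/24$. Then
$\mu(M(v))\le8e$ for all $v$. As $\eps\le1/48$, we also have
\begin{equation}\label{eq:num}
15e\le2-2\eta\;.
\end{equation}
By duality there is a function $w\ge0$ on $V(R)$ with $\int w\,d\mu=1$ and
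\begin{equation}\label{eq:dual}
w(K)\le1\quad\text{for every clique $K$ with at most $r$ vertices.}
\end{equation}
Let $W:=\{v:w(v)>0\}$, and let $y$ be an optimal primal solution. By complementary
slackness, $w(K)=1$ whenever $y_K>0$, and $\sum_Ky_K|K\cap W|=|W|$. By averaging,
there is a clique $I=\{v_1,\dots,v_j\}\subseteq W$ with
\[
w(I)=1\qquad\text{and}\qquad j\le\mu(W)<r\;.
\]
Thus~\eqref{eq:dual} applies to all cliques with at most $j+1$ vertices. From now
on we work in $R[W]$, and we write $a_i:=w(v_i)$.

By~\eqref{eq:dual}, every vertex conflicts with some vertex of $I$. Let $S_i$
consist of the vertices which conflict with $v_i$ and with no other vertex of $I$,
and let $X:=W\setminus\bigcup_iS_i$. Counting conflicts gives
$\mu(W)+\mu(X)\le j(1+\eps)$, so
\begin{equation}\label{eq:X}
\mu(X)\le j\eps\le\eta\;.
\end{equation}
We may replace $v_i$ in $I$ by any vertex of $S_i$, or by any two adjacent vertices
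of $S_i$. Hence
\begin{equation}\label{eq:swap}
w(x)\le a_i\ \text{ for }x\in S_i,\qquad
w(x)+w(x')\le a_i\ \text{ for adjacent }x,x'\in S_i\;.
\end{equation}

Call an index $i$ \emph{good} if $\mu(\{x\in S_i:w(x)>a_i/2\})\ge7e$. For a good
$i$, let $c_i\ge0$ be the least number for which
\[
B_i:=\{x\in S_i:w(x)\ge a_i-c_i\}
\]
has measure at least $7e$. Then $c_i<a_i/2$ and $v_i\in B_i$, and $B_i$ is
independent by~\eqref{eq:swap}. If $i$ is not good, put $c_i:=a_i$. Let
$c:=\sum_{i=1}^jc_i$.

We apply Lemma~\ref{lem:cores} to the sets $B_i$ with $i$ good. Representatives of
all these sets have total weight at least $1-c$, and representatives of all but
$B_i$ have total weight at least $1-a_i-c$. Therefore~\eqref{eq:dual} gives
\begin{align}
w(x)&\le c&&\text{if $x$ is attached to no $B_i$,}\label{eq:free}\\
w(J)&\le a_i+c&&\text{if $J$ is a clique of one or two vertices attached to $B_i$.}
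\label{eq:att}
\end{align}

Define $w':=w$ on $W\setminus X$, and $w':=\max\{w-c,0\}$ on $X$. For a good $i$,
let $C_i$ consist of $S_i$ and the vertices of $X$ attached to $B_i$. For the other
indices let $C_i:=S_i$. The sets $C_i$ are disjoint, and by~\eqref{eq:free} they
cover the support of $w'$. Moreover, $C_i\subseteq M(v_i)$, so $\mu(C_i)\le8e$.
By~\eqref{eq:swap} and~\eqref{eq:att}, we have $w'\le a_i$ on $C_i$. We claim that
\begin{equation}\label{eq:claim}
\int_{C_i}w'\,d\mu<a_i-\eta c_i\qquad\text{for every }i\;.
\end{equation}

If $i$ is not good, then the integral is less than $\frac{a_i}2(8e+7e)$, and
\eqref{eq:claim} follows from~\eqref{eq:num}. Suppose that $i$ is good. With
$Y_s:=\{x\in C_i:w'(x)>s\}$ we have
\begin{equation}\label{eq:cake}
\int_{C_i}w'\,d\mu=\int_0^{a_i/2}\bigl(\mu(Y_s)+\mu(Y_{a_i-s})\bigr)\,ds\;.
\end{equation}
For $0<s<c_i$, the minimality of $c_i$ and~\eqref{eq:X} give
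$\mu(Y_{a_i-s})<7e+\eta$. So the integrand is less than $15e+\eta\le2-\eta$.

Now let $c_i<s<a_i/2$. Then $B_i\subseteq Y_{a_i-s}\subseteq Y_s$. Every vertex of
$Y_s$ is attached to $B_i$. For vertices of $X$ this holds by the definition of
$C_i$, while a vertex of $S_i$ with a neighbour in $B_i$ has weight at most $c_i$
by~\eqref{eq:swap}. Suppose that $x\in Y_{a_i-s}$ is adjacent to $x'\in Y_s$. Then
$w'(x)+w'(x')>a_i$, so by~\eqref{eq:swap} one of the two vertices lies in $X$. It
follows that $w(x)+w(x')>a_i+c$, contrary to~\eqref{eq:att}. Hence~(ii) applies to
$Y_{a_i-s}\subseteq Y_s$, and the integrand is at most $2q/\chi<2$. Inserting the
two bounds in~\eqref{eq:cake} proves~\eqref{eq:claim}.

Finally, \eqref{eq:X} and~\eqref{eq:claim} yield
\[
1=\int w\,d\mu\le\eta c+\sum_{i=1}^j\int_{C_i}w'\,d\mu
<\eta c+\sum_{i=1}^j(a_i-\eta c_i)=1\;,
\]
which is impossible.
\end{proof}

For the rest of the paper, $r$, $k$ and $t$ are as in Theorem~\ref{thm:main}, and
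$\eps:=\frac1{t(t+1)}$. Thus
\[
\frac1t+\frac t{t+1}=1+\eps,\qquad
\eps\le\frac1{24(r-1)}\le\frac1{48},\qquad r\eps\le\frac1{16}\;.
\]
Let $R$ be a balanced $k$-partite graph. We now use the measure
$\mu(A):=r|A|/|V(R)|$, so each part has measure $r/k\le1/t$. A \emph{block} is an
independent set of measure $1$ which is a union of $t$ parts. Blocks can exist only
if $k=rt$. For $\gamma,\rho\in(0,1)$, we call $R$ \emph{$(\gamma,\rho)$-admissible}
if
\begin{enumerate}
\item[(A1)] for each vertex $v$, the vertices of $M(v)$ outside the part of $v$
have measure at most $\frac t{t+1}-\gamma$, and
\item[(A2)] every union of $t$ parts is a block or contains no independent set of
measure greater than $1-\rho$.
\end{enumerate}

In an admissible graph, $\mu(M(v))\le1+\eps-\gamma$ for all $v$. So the conflicts of
a vertex of a block have measure at most $\eps$ outside that block. As $\eps<1/t$,
distinct blocks are disjoint. We denote the blocks by $Q_1,\dots,Q_s$, where possibly
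$s=0$. Let $Z$ be the set of the remaining vertices, and put $z:=\mu(Z)=r-s$. The
sets $Q_1,\dots,Q_s,Z$ are the \emph{classes} of $R$. A clique is \emph{proper} if it
meets every block. Thus a proper $K_r$ has one vertex in each block and $z$ vertices
in $Z$. We put $\xi:=\min\{\gamma,\rho\}/2$.

\begin{lemma}\label{lem:frac}
Let $R$ be $(\gamma,\rho)$-admissible.
\begin{enumerate}
\item[(a)] Every independent set of measure at least $1$ is a block.
\item[(b)] Let $\nu:V(R)\to\mathbb Q$ satisfy $(1-\xi)\mu\le\nu\le(1+\xi)\mu$,
$\nu(V(R))=r$, and $\nu(Q_i)=1$ for all $i$. Then $\nu$ is a rational convex
combination of indicator functions of proper copies of $K_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be as in (b); one possible choice is $\nu=\mu$. By (A1), the conflicts of
any vertex outside its own part have $\nu$-measure less than $t/(t+1)$. Also,
$\nu(M(v))\le1+\eps$ for all~$v$.

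Consider sets $U\subseteq Y$ such that no vertex of $U$ has a neighbour in $Y$. We
claim that
\begin{equation}\label{eq:tparts}
\text{if }\nu(U)\ge\tfrac t{t+1}\text{ and }\nu(Y)\ge1,\text{ then $Y$ lies in a
union of $t$ parts.}
\end{equation}
Indeed, each part $P$ which meets $U$ satisfies
$\nu(Y\cap P)>\nu(Y)-\frac t{t+1}\ge\frac{\nu(Y)}{t+1}$. So at most $t$ parts meet
$U$. A vertex of $Y$ in any other part would conflict with all of $U$, and $\nu(U)$
is too large for that. This proves~\eqref{eq:tparts}. Taking $\nu=\mu$ and $U=Y$
gives~(a).

Next suppose that $U\neq\emptyset$ and $\nu(U)+\nu(Y)>2$. Then $1<\nu(Y)\le1+\eps$,
and so $\nu(U)>1-\eps\ge t/(t+1)$. By~\eqref{eq:tparts}, $Y$ lies in a union of $t$
parts. This union is not a block, because $\nu(Y)>1$. Now (A2) gives
$\nu(U)+\nu(Y)\le(1+\xi)(2-\rho)\le2$, a contradiction.

Replace each vertex $v$ of $R$ by an independent set of size proportional to
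$\nu(v)$, and each edge by a complete bipartite graph. We have just shown that the
resulting graph satisfies the hypotheses of Lemma~\ref{lem:main}. So it has a
fractional $K_r$-factor, which we may take to be rational. Projecting it to $R$
expresses $\nu$ as a convex combination of indicator functions of copies of $K_r$.
Each block is independent and has $\nu$-measure $1$, so all the copies used are
proper.
\end{proof}

We write $u\sim v$ if there is a set $K$ of $r-1$ vertices such that $K\cup\{u\}$ and
$K\cup\{v\}$ are both proper copies of $K_r$.

\begin{lemma}\label{lem:conn}
In an admissible graph, any two vertices of the same class are joined by a chain of
relations $\sim$.
\end{lemma}

\begin{proof}
We shall use the following greedy construction.
\begin{enumerate}
\item[(G)] Let $\mathcal Q$ be a set of blocks and let $0\le h\le z$ be an integer.
Suppose that $F\subseteq V(R)$ satisfies $\mu(F\cap Q)<\frac{15}{16}$ for all
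$Q\in\mathcal Q$, and $\mu(F\cap Z)<h+\frac{15}{16}$. Then there is a clique outside
$F$ consisting of one vertex of each $Q\in\mathcal Q$ and $z-h$ vertices of $Z$.
\end{enumerate}
To see this, choose the vertices in the blocks first. Each of them excludes a set of
measure at most $\eps$ outside its own block. Each vertex chosen later in $Z$ excludes
a set of measure at most $1+\eps$. Since $r\eps\le1/16$, a choice is available at
every step.

For $u,v\in Q_i$, we apply (G) to the other blocks with $F=M(u)\cup M(v)$ and $h=0$.
This gives $u\sim v$. It remains to deal with $Z$, so assume that $z\ge1$.

Call $u\in Z$ \emph{tame} if $\mu(M(u)\cap Q_i)\le1/3$ for all $i$, and \emph{wild}
otherwise. Counting the conflicts between $Z$ and the blocks shows that the wild
vertices have measure at most $3s\eps\le3/16$. Let $u$ be wild, and choose $i$
maximising $\mu(M(u)\cap Q_i)$. By (A1), $u$ has a neighbour $y\in Q_i$. Let $v$ be
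any tame neighbour of $y$, and put $F:=M(u)\cup M(v)\cup M(y)$. Then
\[
\mu(F\cap Q_l)\le\frac{1+\eps}2+\frac13+\eps<\frac{15}{16}\quad(l\ne i),\qquad
\mu(F\cap Z)\le\frac53+3\eps<1+\frac{15}{16}\;.
\]
Apply (G) with $h=1$ to the blocks other than $Q_i$, and add $y$ to the resulting
clique. This shows that $u\sim v$. As $3/16+\eps<1/4$, we have proved:
\begin{enumerate}
\item[(W)] A wild vertex is related to all vertices of $Z$ outside a set of measure
less than $1/4$.
\end{enumerate}
If $z=1$, then any two tame vertices are related by (G) with $h=1$, and each wild
vertex is related to a tame one by (W). So let $z\ge2$. Suppose that $Z$ splits into
non-empty sets $A$ and $B$ with no relation between them.

We first find a proper $K_r$ which meets both $A$ and $B$. By (G) with $h=2$, it
suffices to find adjacent tame vertices $u\in A$ and $v\in B$. Suppose that there is a
wild vertex, say in $A$. By (W), $\mu(B)<1/4$ and all vertices of $B$ are tame. The
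tame vertices of $A$ have measure at least $2-\frac14-\frac3{16}>1+\eps$, so every
vertex of $B$ is adjacent to one of them. Suppose instead that all vertices of $Z$ are
tame, and that no edge joins $A$ to $B$. We may assume that $\mu(B)\ge1$. Let $P$ be a
part meeting $A$. By (A1), $\mu(B\setminus P)\le t/(t+1)$. Hence $P$ also meets $B$,
and so $\mu(A\setminus P)\le t/(t+1)$. This gives $z\le\frac1t+\frac{2t}{t+1}<2$, a
contradiction.

Fix a proper $K_r$, say $I$, which meets $A$ and $B$. Any two vertices of $Z$ in a
proper $K_{r+1}$ are related, so
\begin{equation}\label{eq:star}
\text{no proper $K_{r+1}$ meets both $A$ and $B$.}
\end{equation}
For $v\in I\cap Z$, let $S_v$ be the common neighbourhood of $I\setminus\{v\}$. Then
$v\in S_v\subseteq Z$, all vertices of $S_v$ are related to $v$, and
\[
\mu(S_v)\ge z-s\eps-(z-1)(1+\eps)\ge\frac{15}{16}\ge\frac78(1+\eps)\;.
\]
By~\eqref{eq:star}, the sets $S_v$ are independent and pairwise disjoint. Thus
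Lemma~\ref{lem:cores} applies to the $r$ sets formed by the blocks and the sets $S_v$.

By Lemma~\ref{lem:cores}(a) and~\eqref{eq:star}, every vertex is attached to one of
these $r$ sets. By (A1), no vertex of $Z$ is attached to a block. Suppose that two
adjacent vertices $x,x'\in Z$ are attached to the same $S_v$.
Lemma~\ref{lem:cores}(b) gives a clique $K$ with one vertex in each of the other $r-1$
sets, lying in the common neighbourhood of $x$, $x'$ and $v$. Then $x\sim v$, so
$K\cup\{x,x'\}$ meets both $A$ and $B$, contrary to~\eqref{eq:star}.

Therefore $Z$ is covered by $z$ independent subsets. One of them has measure at least
$1$, so it is a block by Lemma~\ref{lem:frac}(a). This contradicts the definition of
$Z$.
\end{proof}

\begin{lemma}\label{lem:int}
Let $R$ be $(\gamma,\rho)$-admissible, and let the integer $m$ be sufficiently large in
terms of $R$, $\gamma$ and $\rho$. Suppose that $b:V(R)\to\mathbb N$ satisfies
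$b(V(R))=rm$, $b(Q_i)=m$ for all $i$, and $(1-\xi/2)m\mu\le b\le(1+\xi/2)m\mu$. Then
$b$ is a sum of indicator functions of proper copies of $K_r$, with repetitions
allowed.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of proper copies of $K_r$. If $u\sim v$, then
$\mathbf 1_{\{u\}}-\mathbf 1_{\{v\}}=\mathbf 1_K-\mathbf 1_{K'}$ for some
$K,K'\in\mathcal K$. So, by Lemma~\ref{lem:conn}, every $f:V(R)\to\mathbb Z$ which sums
to zero on each class is an integer combination of the functions $\mathbf 1_K$,
$K\in\mathcal K$. Choose an integer $L$ such that coefficients of absolute value at
most $L$ suffice for the finitely many such $f$ with $\|f\|_\infty\le|\mathcal K|$.

Put $b':=b-L\sum_{K\in\mathcal K}\mathbf 1_K$ and $m':=m-L|\mathcal K|$. For large $m$,
Lemma~\ref{lem:frac}(b) applies to $b'/m'$. Thus $b'=\sum_Ky_K\mathbf 1_K$, where
$y_K\ge0$ and $\sum_Ky_K=m'$. Round each $y_K$ up or down to an integer $y_K'$, keeping
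the sum equal to $m'$. Then $f:=b'-\sum_Ky_K'\mathbf 1_K$ sums to zero on each class,
and $\|f\|_\infty\le|\mathcal K|$. Hence $f=\sum_Kg_K\mathbf 1_K$ with integers $g_K$
satisfying $|g_K|\le L$. The required representation is
$b=\sum_K(L+y_K'+g_K)\mathbf 1_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails for some $\gamma\in(0,1)$, and take a sequence of
counterexamples with $n\to\infty$. Number the parts of each of them. After passing to a
subsequence, we may assume that for every choice of $t$ parts the number of edges
inside their union, divided by $n^2$, converges. Choose $0<\rho\le1/k$ smaller than
every positive limit which occurs. Then choose constants
\[
\beta\ll\beta'\ll\sigma\ll d\ll\gamma,\rho,1/k\;,
\]
and let $G$ be a sufficiently late member of the sequence. Every vertex of $G$ has at
most
\begin{equation}\label{eq:nondeg}
\left(\frac t{t+1}-r\gamma\right)\frac nr
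\end{equation}
non-neighbours outside its own part.

\smallskip\noindent\emph{The reduced graph.}
Apply Lemma~\ref{lem:reg} with $\beta$ and $d$. We check that the reduced graph $R$ is
$(\gamma,\rho)$-admissible. By~\eqref{eq:nondeg}, the non-neighbours of a cluster
outside its own part have measure at most
\[
\frac1{1-\beta}\left(\frac t{t+1}-r\gamma+r(d+\beta)\right)\le\frac t{t+1}-\gamma\;,
\]
which is (A1). If $k>rt$, then any $t$ parts have measure at most $1-1/k\le1-\rho$, so
(A2) holds. Let $k=rt$, and consider a union of $t$ parts. If the corresponding limit is
$0$, then the union is a block of $R$, because an edge of $R$ accounts for
$\Omega(n^2)$ edges of $G$. Otherwise the union spans more than $\rho n^2$ edges of $G$.
If it contained an independent set of $R$ of measure greater than $1-\rho$, it would
span at most $(d+2\beta+\rho/r)n^2<\rho n^2$ edges. So (A2) holds in this case too.

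Each class of $R$ is a union of parts, and we also view it as the corresponding subset
of $V(G)$. Each block then has exactly $n/r$ vertices.

\smallskip\noindent\emph{Subdividing the clusters.}
By Lemma~\ref{lem:frac}(b) with $\nu=\mu$, there is a multiset $\mathcal T$ of proper
copies of $K_r$ in $R$ which covers every cluster the same number $D\ge1$ of times.
There are finitely many possible graphs $R$, so $D$ is bounded independently of $n$.
Discard fewer than $D$ vertices from each cluster and split the rest into $D$ equal
pieces. By Lemma~\ref{lem:slice}, we can do so in such a way that pieces of adjacent
clusters form $\beta'$-regular pairs of density at least $d/2$ in $G'$.

Give each member of $\mathcal T$ one piece of each of its clusters, using every piece
once. We call the resulting $r$-tuples of pieces \emph{tiles}. From each piece, discard
an $r\beta'$-fraction of the vertices, rounded up. Include all vertices which are
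adjacent in $G'$ to less than a $(d/2-\beta')$-fraction of some other piece of the same
tile. Now all pieces have the same size $p$. Pieces of adjacent clusters form
$2\beta'$-regular pairs of density at least $d/3$, and the pairs within a tile are
$(2\beta',d/4)$-superregular. The set $V_0$ of vertices outside the pieces has size at
most $2r\beta'n$, and $rp|\mathcal T|=n-|V_0|$.

\smallskip\noindent\emph{Covering $V_0$.}
Given $v\in V_0$, call a piece \emph{poor} if it lies outside the part of $v$ and
contains fewer than $dp$ neighbours of $v$. By~\eqref{eq:nondeg}, at most
$\frac t{t+1}|\mathcal T|$ pieces are poor. So at least $|\mathcal T|/(t+1)$ tiles have
no poor piece. Assign the vertices of $V_0$ one at a time, each to a least used tile of
this kind. No tile receives more than $(t+1)|V_0|/|\mathcal T|+1\le\sqrt{\beta'}\,p$
vertices.

For each $v\in V_0$ in turn, set aside one piece of its tile. Take the piece in the part
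of $v$ if there is one, and any piece in the class of $v$ otherwise. Each of the other
$r-1$ pieces contains at least $dp/2$ unused neighbours of $v$. By
Lemma~\ref{lem:blow}(a), $v$ forms a $K_r$ with one unused vertex from each of them. We
remove this $K_r$, and note that it has exactly one vertex in each block.

After this step, every piece has between $(1-\sqrt{\beta'})p$ and $p$ vertices. The
number of remaining vertices is divisible by $r$, and each block contains exactly a
$1/r$-fraction of them.

\smallskip\noindent\emph{Balancing the tiles.}
Put $p_0:=\lceil(1-\sigma)p\rceil$. The \emph{surplus} of a piece is its current size
minus $p_0$. For a cluster $X$, let $b(X)$ be the total surplus of its pieces. There are
$r|\mathcal T|$ pieces, and each block contains $|\mathcal T|$ of them. Hence
$b(V(R))=rm$ for an integer $m$, and $b(Q_i)=m$ for all $i$. Each $b(X)$ differs from
$D\sigma p$ by at most $2D\sqrt{\beta'}\,p$, and $m\to\infty$ as $n\to\infty$. Since
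$\beta'\ll\sigma,\xi$, Lemma~\ref{lem:int} applies to $b$.

We obtain a list of copies of $K_r$ in $R$ in which each cluster $X$ occurs $b(X)$ times.
Distribute these occurrences among the pieces of $X$ according to their surpluses. Using
Lemma~\ref{lem:blow}(a), find for each member of the list in turn a $K_r$ in $G$ on
unused vertices of the prescribed pieces, and remove it. This is possible because every
piece retains at least $p_0\ge p/2$ vertices throughout.

Now every piece has exactly $p_0$ vertices. As $\sigma\ll d$, the pairs within each tile
are $(4\beta',d/8)$-superregular. By Lemma~\ref{lem:blow}(b), each tile has a
$K_r$-factor. These factors and the cliques removed earlier form a $K_r$-factor of $G$,
contrary to the choice of $G$.
\end{proof}

\end{document}
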